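\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm, totalheight=25cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{realthm}[equation]{Realization Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\eps{\epsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\Si{\Sigma}
\def\om{\omega}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\def\Sym{\operatorname{Sym}}
\def\Ch{{\mathcal C}}
\def\K{{\mathcal K}}
\def\Pt{{\mathcal P}}
\def\Ro{{\mathcal R}}
\def\Tr{{\mathcal T}}
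\def\<{\langle}
\def\>{\rangle}

\title{Thin subgroups of $\SL(n,\Z)$:\\ Rigidity without superrigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the finite quotients and the linear representations of thin groups. For all large $n$ and every finitely generated recursively presented group $\Ga$, we construct a finitely generated Zariski dense subgroup of infinite index in $\SL(n,\Z)$ which has the same profinite completion and the same representation theory as $\SL(n,\Z)\times\Ga$. It follows that there are linear groups which are representation rigid but not representation superrigid. This answers a question of Bass, Lubotzky, Magid and Mozes. We also obtain thin groups with prescribed congruence kernel and subgroup growth. The geometric part of the proof resembles the nested cone argument from the theory of Anosov subgroups.
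\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the finite dimensional representations of finitely generated linear groups. Our goal is to separate, within this class of groups, two forms of rigidity which both hold for lattices of higher rank.

A finitely generated group is {\em (representation) rigid} if it has, in each dimension, only finitely many irreducible complex representations up to isomorphism. It is {\em (representation) superrigid} if its proalgebraic completion is finite dimensional, that is, if the Zariski closures of the images of its representations have bounded dimension. The group $\SL(n,\Z)$, $n\geq3$, has both properties \cite{BMS}.

Platonov conjectured that rigid linear groups are of arithmetic type. Bass and Lubotzky \cite{BL} disproved this, by examples which are even superrigid. Bass, Lubotzky, Magid and Mozes \cite{BLMM} then constructed rigid groups which are not superrigid. Their groups are not linear, and they left open whether every rigid {\em linear} group is superrigid. To our knowledge the question has remained open. We show that the answer is negative.

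The two available ways of producing exotic linear groups fail here for opposite reasons. Ping-pong and small cancellation give groups with many representations, but these come in continuous families. Fibre products in superrigid groups, as in \cite{BL}, give rigid groups, but no new representations. We combine the two methods, so that the new representations are exactly those of a group chosen in advance.

\medskip
We now state our results. Call a homomorphism of finitely generated groups a {\em profinite equivalence} if it induces an isomorphism of profinite completions. By a theorem of Grothendieck, such a map identifies the representation theories of the two groups.

\begin{realthm}\label{thm:main}
There exists $n_0$ such that the following holds for all $n\geq n_0$. For every finitely generated recursively presented group $\Ga$ there are a finitely generated Zariski dense subgroup $\De<\SL(n,\Z)$ of infinite index and a homomorphism $\pi:\De\to\Ga$ such that
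$$\De\longrightarrow \SL(n,\Z)\times\Ga,\qquad \delta\mapsto(\delta,\pi(\delta)),$$
is a profinite equivalence.
\end{realthm}

The dimension $n$ does not depend on $\Ga$, and $\Ga$ need not be linear.

\begin{cor}[Rigid but not superrigid]\label{cor:rigid}
For $n\geq n_0$, the group $\SL(n,\Z)$ contains a finitely generated Zariski dense subgroup which is rigid but not superrigid.
\end{cor}

The {\em congruence kernel} of $\De$ is the kernel of $\widehat\De\to\SL(n,\widehat\Z)$. We write $s_m(\De)$ for the number of subgroups of index at most $m$.

\begin{cor}[Congruence kernels and subgroup growth]\label{cor:growth}
In Theorem~\ref{thm:main}, the congruence kernel of $\De$ is isomorphic to $\widehat\Ga$. If $s_m(\Ga)\geq m^{\log m}$ for large $m$, then
$$s_m(\Ga)\leq s_m(\De)\leq s_m(\Ga)^c$$
for some constant $c$ and all large $m$.
\end{cor}

Thus every growth type above $m^{\log m}$ of a recursively presented group occurs among the subgroups of a single $\SL(n,\Z)$. We refer to \cite{LSe} for the growth spectrum of finitely generated groups.

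\begin{rem}
(i) Some restriction on $\Ga$ is needed, because $\SL(n,\Z)$ has only countably many finitely generated subgroups.

(ii) The closest earlier result that we know is due to Bridson \cite{Br2}. For finitely presented residually finite $\Ga$, he constructs a free-by-free group with a profinite equivalence to $(F_4*\Ga)\times F_4$, where $F_4$ is free of rank four. These groups are far from rigid.

(iii) For trivial $\Ga$ the inclusion $\De<\SL(n,\Z)$ is a Grothendieck pair, compare \cite[Question 11.4]{Br3}. Such a group $\De$ is superrigid. The corollaries rest on the freedom to prescribe $\Ga$, which in our proof of Corollary~\ref{cor:rigid} is given by an infinite presentation.

(iv) Our value of $n_0$ is explicit but enormous. We make no claim for small $n$, and we do not claim that $\De$ is finitely presented.
\end{rem}

The proof has three ingredients.

1.\ The first is a ping-pong argument which resembles a step in the characterization of Anosov subgroups by Kapovich, Leeb and Porti \cite{KLP}. They show that antipodality of limit flags, together with expansion along geodesics, forces the Weyl cones along an orbit path to be uniformly nested. Nested cones prevent the path from returning. We prove a similar statement for words in which long elements of a reflection group $W=F\times T$ alternate with elements of a finite transverse set. The factors $F$ and $T$ are convex cocompact on the spans of their roots, but $W$ is not hyperbolic. We work with the chambers of Tits and Vinberg \cite{Vi} and prove nestedness directly.

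2.\ The second is the fibre product construction of Platonov and Tavgen \cite{PT}, developed in \cite{BL,BG}. It provides a small finitely generated subgroup $D<W$ whose finite quotients cannot tell it from an index two subgroup $W^+$ of $W$.

3.\ The third is a presentation of $\GL(n,\Z)\times\Ga$ by transverse elements, called {\em gates}, each of which commutes with a free factor of $F$. We place the relators of this presentation at points of $D\backslash W$ which are far from each other. Different occurrences of the same gate are joined by long elements of the free factor it commutes with. In a finite quotient these displacements can be undone, and we recover the presentation. In $\GL(n,\Z)$ they create the expansion needed for nestedness.

\medskip
Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:nest} contains the nestedness argument and section~\ref{sec:pres} the presentation. In section~\ref{sec:sep} we construct the quotient which defines $D$. The theorem and its corollaries are proven in section~\ref{sec:thin}.

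\section{Profinite completions and embeddings}\label{sec:prelim}

Section~\ref{sec:profeq} is used only in section~\ref{sec:thin}, and section~\ref{sec:emb} only in section~\ref{sec:sep}.

\subsection{Profinite equivalences}\label{sec:profeq}

An inclusion $H<H'$ of finitely generated groups is a profinite equivalence iff every homomorphism from $H$ to a finite group extends to $H'$, and $H$ is {\em dense}, i.e.\ surjects onto every finite quotient of $H'$. If $H''\triangleleft H'$ has finite index and $HH''=H'$, this holds for $H<H'$ iff it holds for $H\cap H''<H''$.

\begin{thm}[Grothendieck {\cite[Thm.\ 1.2]{Gr}}, see also \cite{JL}]\label{thm:groth}
Restriction along a profinite equivalence is an equivalence between the tensor categories of finite dimensional complex representations. In particular, it induces an isomorphism of proalgebraic completions.
\end{thm}

We say that a group {\em has no finite quotients} if it has no nontrivial ones. The following is the criterion of \cite{PT,BL,BG}, for two possibly different epimorphisms.

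\begin{lem}[Fibre products]\label{lem:fibre}
Let $F_1,F_2$ be finitely generated groups with epimorphisms onto a finitely presented group $Q$. Suppose that $Q$ has no finite quotients and $H_2(Q,\Z)=0$. Then the fibre product $D<F_1\times F_2$ is finitely generated, and its inclusion is a profinite equivalence.
\end{lem}
\begin{proof}
The kernels $N_i\triangleleft F_i$ are finitely generated as normal subgroups, so $D$ is finitely generated. They are dense, and hence so is $D$.

Let $\rho$ be a homomorphism from $D$ to a finite group. Then $M_i=N_i\cap\ker\rho$ is normal in $F_i$. The centralizer of the finite group $N_i/M_i$ in $F_i/M_i$ is a central extension of $Q$, and it splits. Hence $F_i/M_i\cong N_i/M_i\times Q$, and $\rho|_{N_i}$ extends to $\rho_i:F_i\to\rho(N_i)$. The homomorphism $\rho_1\rho_2$ agrees with $\rho$ on $N_1\times N_2$. This subgroup is dense in $D$, so they agree on $D$.
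\end{proof}

\subsection{Embeddings and small cancellation}\label{sec:emb}

\begin{thm}[Higman \cite{Hi}, Bridson {\cite[Thm.\ A]{Br1}}]\label{thm:univ}
There is a finitely presented acyclic group $U$ without finite quotients into which every countable recursively presented group embeds. The images of the given generators can be taken to be computable.
\end{thm}

Bridson's theorem treats finitely presented groups. The general case follows from the standard embedding into a two-generator group and Higman's theorem.

\begin{thm}[Greendlinger's lemma {\cite[Ch.\ V, \S9]{LS}}]\label{thm:green}
Suppose that a symmetrized set of relators in a free product satisfies $C'(\la)$ with $\la\leq\frac16$. Then the factors embed in the quotient. The normal form of every nontrivial element of the kernel contains a subword of some relator $r$ of length greater than $(1-3\la)|r|$.
\end{thm}

\section{Reflection groups and nested chambers}\label{sec:nest}

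Throughout, $\La=\GL(n,\Z)$ with $n\geq n_0$. The number $n_0$ is specified in section~\ref{sec:model}.

\subsection{Configurations and frames}

A {\em configuration} with finite index set $I$ and {\em Gram matrix} $c\in\Z^{I\times I}$ consists of integral vectors $v_\al,v'_\al$ and covectors $\phi_\al,\phi'_\al$, $\al\in I$, such that
$$\phi_\al(v_\be)=c(\al,\be),\qquad \phi_\al(v'_\be)=\phi'_\al(v_\be)=\delta_{\al\be},\qquad \phi'_\al(v'_\be)=0 .$$
We call the indices, together with the data attached to them, {\em roots}. The primed data serve only to make the matrix of all pairings unimodular. Because of this, $\Z^n$ is the direct sum of the span of the vectors and the common kernel of the covectors. This gives:

\begin{lem}[Transitivity]\label{lem:witt}
Two configurations with the same Gram matrix differ by an element of $\La$. If $n\geq2|I|$, then every Gram matrix on $I$ is realized, and every realization on a subset of $I$ extends to $I$.
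\end{lem}

Let $\Ro$ be a set of $300$ {\em left} and $3$ {\em right} roots. The left roots are divided into {\em blocks} $B_1,\dots,B_{100}$ of three roots each, and we call $a$ the {\em color} of $B_a$. Put $c(\al,\al)=-1$, put $c(\al,\be)=2$ for distinct roots on the same side, and $c(\al,\be)=0$ for roots on opposite sides. A {\em frame} is a configuration with this Gram matrix. We denote the stabilizer of a frame $f$ in $\La$ by $L(f)$.

Fix a base frame $f_0$. In the rest of this section, $v_\al$ and $\phi_\al$ refer to $f_0$. The reflections
$$r_\al=1+2v_\al\otimes\phi_\al\in\La\qquad(\al\in\Ro)$$
generate a group $W$, which is trivial modulo $2$. Let $F$, $T$ and $K_a$ be the subgroups generated by the left roots, the right roots and the block $B_a$, respectively. Then $F$ and $T$ commute. We write $W_R$ for the set of elements of word length at most $R$.

\subsection{Expansion}

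Consider the {\em chamber}
$$\Ch=\{z\in\R^n:\phi_\al(z)\geq0\hbox{ for all }\al\in\Ro\}.$$
All $\phi_\al$ are positive on $z_*=\sum_\al v_\al$.

\begin{lem}[Expansion]\label{lem:exp}
Let $z\in\Ch$ and $y=r_{\al_1}\cdots r_{\al_l}$, where the $\al_j$ lie on one side and $\al_j\neq\al_{j+1}$. Then $yz=z+\sum_j\la_jv_{\al_j}$, with $\la_l=2\phi_{\al_l}(z)$ and
$$2\la_{j+1}\leq\la_j-2\phi_{\al_j}(z)\leq8\la_{j+1}\qquad(j<l).$$
Moreover, $\phi_\al(yz)\geq\phi_\al(z)$ for $\al\neq\al_1$.
\end{lem}
\begin{proof}
We have $\la_j=2\phi_{\al_j}(z)+2\sum_{i>j}c(\al_j,\al_i)\la_i$. By descending induction, $\sum_{i>j+1}\la_i\leq\la_{j+1}$. The inequalities follow because $c(\al_j,\al_{j+1})=2$ and the other coefficients are $-1$ or $2$. The same computation applies to $\phi_\al(yz)$.
\end{proof}

If $h=yt$ with $y\in F$ and $t\in T$, then $hz-z=(yz-z)+(tz-z)$. If $r_\al$ is the first letter of $y$ or $t$, the lemma gives $\phi_\al(r_\al hz_*)>0$, that is, $\phi_\al(hz_*)<0$. Hence $F$ and $T$ are free products of groups of order two, $W=F\times T$, and
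\begin{equation}\label{eq:chamber}
Wz_*\cap\Ch=\{z_*\}.
\end{equation}

\subsection{Transversality and nestedness}

The next condition plays the role of antipodality.

\begin{dfn}[Transverse]
An element $\si\in\La$ is {\em transverse} in either of the following cases.

(i) It has {\em color} $a$: it fixes $v_\al$ and $\phi_\al$ for $\al\in B_a$, and $\phi_\al(\si v_\be)\geq1$ for $\al,\be\notin B_a$. We then put $E(\si)=B_a$.

(ii) It is {\em plain}: $\phi_\al(\si v_\be)\geq0$ for all $\al,\be$, and there is a root $\om$ such that $\phi_\al(\si v_\be)\geq1$ for $\al,\be\neq\om$. We then choose such a root and put $E(\si)=\{\om\}$.

In both cases, $K(\si)<W$ denotes the subgroup generated by the $r_\al$ with $\al\in E(\si)$.
\end{dfn}

An element of color $a$ commutes with $K_a$. A transverse element does not lie in $W$, since $\phi_\al(\si v_\be)\neq0$ for some left root $\al$ and right root $\be$.

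\begin{prop}[Nestedness]\label{prop:nest}
For every finite set $S$ of transverse elements there is $R_0$ with the following property. If $d\geq1$, $\si_1,\dots,\si_d\in S$ and $h_j\in W- K(\si_j)W_{R_0}K(\si_{j+1})$, then
$$\si_1h_1\si_2\cdots h_{d-1}\si_d\notin W.$$
\end{prop}
\begin{proof}
We use the supremum norm. Implied constants depend only on $S$. For $\eta>0$ let $Z_\si$ be the set of nonzero integral vectors $z\in\Ch$ with $\phi_\al(z)\geq\eta\|z\|$ for all $\al\notin E(\si)$. For small $\eta$ we have $\si z_*\in Z_\si$ for all $\si\in S$. We claim that, for small $\eta$ and large $R_0$,
\begin{equation}\label{eq:nest}
\si hZ_{\si'}\subset K(\si)\{z'\in Z_\si:\|z'\|>\|z_*\|\}
\end{equation}
whenever $\si,\si'\in S$ and $h\notin K(\si)W_{R_0}K(\si')$.

If $\si$ has color $a$, we may move a prefix in $K_a$ of $h$ to the left of $\si$. So assume in this case that $h$ has no such prefix. Let $z\in Z_{\si'}$ and write $hz=z+p$, where $p$ is the nonnegative combination of the $v_\al$ given by Lemma~\ref{lem:exp}. Let $\la$ be the larger of the leading coefficients $\la_1$ of the two sides. Then $\|p\|=O(\la)$. On one of the sides, $h$ has a letter outside $E(\si')$ at a position greater than $R_0/2$. Therefore
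$$\la\geq2^{R_0/2}\eta\|z\| .$$
Once $\eta$ is chosen, we can thus make $\|z\|/\la$ as small as we like.

On the side where $\la_1=\la$, we then have $\la_2\geq\la/16$. It follows that $p$ has a coefficient $\geq\la/16$ at a root outside $E(\si)$: in the colored case this is the first root, and in the plain case one of the first two. For $\al\notin E(\si)$ all numbers $\phi_\al(\si v_\be)$ are nonnegative, and hence $\phi_\al(\si p)\geq\la/16$.

If $\si$ has color $a$, put $z'=\si hz$. For $\al\in B_a$ we have $\phi_\al(z')=\phi_\al(hz)\geq0$ by Lemma~\ref{lem:exp}. If $\si$ is plain, let $z'$ be one of $\si hz$ and $r_\om\si hz$ on which $\phi_\om\geq0$. Since $\phi_\om(\si p)\geq0$, we have $z'=\si p+O(\|z\|)$ in both cases. Hence $\phi_\al(z')\geq\la/20$ for $\al\notin E(\si)$, and $\|z'\|=O(\la)$. Choosing first $\eta$ and then $R_0$, we obtain (\ref{eq:nest}).

The case $d=1$ of the proposition was noted above. For $d\geq2$, apply (\ref{eq:nest}) repeatedly, starting with $\si_dz_*$ and absorbing the factor $K(\si_{j+1})$ into $h_j$. The image of $z_*$ lies in $Wz'$ for some $z'\in\Ch-\{z_*\}$. Now use (\ref{eq:chamber}).
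\end{proof}

\section{Presentations by transverse elements}\label{sec:pres}

In this section we present $\La\times\Ga$ by polygons whose sides and diagonals are transverse. We also find polygons which express generators of an index two subgroup of $W$ in terms of this presentation.

\subsection{Gates and triangles}

\begin{dfn}[Gate]
An ordered pair of frames $(f,f')$ is {\em adjacent of color $a$ and weight $\nu\geq3$} if the following holds. The frames agree on $B_a$, and their union, with this block counted once, is a configuration. All Gram entries between a root of $f-f'$ and a root of $f'-f$ equal $2$, except that $c(\al,\be)=\nu$ for right roots $\al$ of $f'$ and $\be$ of $f$. We call two frames adjacent if they are so in one of the two orders.

An element $\si\in\La$ is a {\em gate} if $f_0$ and $\si f_0$ are adjacent. It is {\em ordinary} if the weight is $3$, and {\em special} otherwise. A {\em triangle} is a triple of elements of $\La$ whose frames $gf_0$ are pairwise adjacent, with three different colors.
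\end{dfn}

A gate of color $a$ is transverse of color $a$. It is not an involution, because adjacency is not symmetric. Distinct roots of a configuration have distinct vectors modulo $2$. Hence gates are nontrivial modulo $2$, and gates of different colors are different modulo $2$.

\subsection{A model family of frames}\label{sec:model}

Let $X=\{1,\dots,20\}^{100}$, ordered lexicographically. We introduce left roots $(\al,i)$ for the left roots $\al\in\Ro$ and $1\leq i\leq20$, and right roots $(\be,f)$ for the right roots $\be\in\Ro$ and $f\in X$. To $f\in X$ we assign the roots $(\al,f_a)$ with $\al\in B_a$, and the roots $(\be,f)$. The Gram entries are:
\begin{itemize}
\item $-1$ on the diagonal;
\item $0$ between a left root and a right root assigned to the same $f$;
\item $c((\be,f),(\be',f'))=3$ if $f>f'$;
\item $2$ in all other cases.
\end{itemize}
Then each $f\in X$ is a frame. Two of these {\em model frames} are adjacent, of weight $3$, iff they agree in exactly one coordinate.

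We realize this Gram matrix in a sparse way. Let $J$ consist of the roots and their primed copies, and extend $c$ to $J\times J$ as in the definition of a configuration. Put $n_0=1+2|J|+|J|^2$. Name some of the basis vectors of $\Z^n$ as $e_0$, $a_\iota$, $b_\iota$ and $e_{\iota\kappa}$, where $\iota,\kappa\in J$, and set
$$v_\iota=a_\iota+\sum_\kappa e_{\iota\kappa},\qquad \phi_\kappa=b_\kappa^*+\sum_\iota c(\kappa,\iota)e_{\iota\kappa}^* .$$
A coordinate {\em involves} the at most two roots which occur in its name. A matrix supported on a set of coordinates fixes all roots which they do not involve. We may assume that $f_0$ is a model frame.

\begin{lem}[Cones]\label{lem:cone}
Given at most four model frames and a set $Z$ of at most eight roots, there is a model frame which contains no root of $Z$, is adjacent to each of the given frames, and forms a triangle with each adjacent pair of them.
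\end{lem}
\begin{proof}
Discard the colors of the adjacent pairs and of the left roots in $Z$. At least $86$ colors remain. Each of them partitions the given frames according to the value of that coordinate. There are at most $15$ partitions, so one of them occurs four times. Assign to its classes distinct colors at which it occurs, and give the new frame, at each of these colors, the value of the corresponding class. At all other coordinates choose values which occur neither in the given frames nor in $Z$. Adjacent frames lie in different classes, so the new frame is as required.
\end{proof}

\begin{lem}[Sparse generators]\label{lem:sparse}
For a model frame $f$, the group $L(f)$ is generated by finitely many matrices, each supported on $e_0$ and at most two further coordinates.
\end{lem}
\begin{proof}
We have $L(f)=\GL(V_f)$, where $V_f\ni e_0$ is the common kernel of the covectors of $f$. This group is generated by the sign change of $e_0$ and the transvections $1+v\otimes e_0^*$ and $1+e_0\otimes\phi$. Here $v\in V_f\cap\ker e_0^*$, and $\phi$ vanishes on $e_0$ and on the vectors of $f$. The vectors $v$ are spanned by the $e-\sum_\iota\phi_\iota(e)b_\iota$, where $e\neq e_0$ is a basis vector and $\iota$ runs through the primed and unprimed indices of $f$. Each of these sums has at most one nonzero term. The same argument, with $a_\iota^*$ in place of $b_\iota$, applies to the covectors.
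\end{proof}

\subsection{A finite presentation}

The {\em relation} of a triangle $\{g_0,g_1,g_2\}$ is $[g_0^{-1}g_1][g_1^{-1}g_2][g_2^{-1}g_0]=1$. In all presentations by gates we also impose $[\si^{-1}]=[\si]^{-1}$.

\begin{prop}[Presentation by gates]\label{prop:pres}
Every finite set of ordinary gates lies in a finite symmetric set $\Si$ of ordinary gates such that $\La$ is presented by $\Si$ and the relations of a finite set $\Tr$ of $\La$-orbits of triangles.
\end{prop}
\begin{proof}
Let $\K$ be the 2-complex whose vertices are the $g\in\La$ such that $gf_0$ is a model frame, with edges given by adjacency and with all triangles filled in. By Lemma~\ref{lem:cone}, $\K$ is connected, every path of length three is homotopic to one of length two, and loops of length at most three are contractible. So $\K$ is simply connected.

\smallskip
{\em Step 1: The infinite presentation.} Let $\Xi$ be the group presented by all ordinary gates and all triangles with ordinary sides. We show that the natural map $\Xi\to\La$ is an isomorphism. For a vertex $g$ of $\K$, let $P(g)\in\Xi$ be the product of the gates along a path from $1$ to $g$. It does not depend on the path.

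Suppose that $\ga\in\La$ is supported on at most four coordinates. These involve at most eight roots. By Lemma~\ref{lem:cone}, the vertices $g$ whose frame is fixed by $\ga$ span a nonempty connected subgraph. The element
$$\theta(\ga)=P(\ga g)P(g)^{-1}$$
is constant along its edges, and hence independent of $g$. Using a frame which avoids the eight roots, we see that $\theta$ is a homomorphism on the block $\GL(4,\Z)$ of any four coordinates.

The Steinberg presentation of $\SL(n,\Z)$, see \cite[Cor.\ 10.3]{Mi}, gives a presentation of $\La$ by the elementary matrices and the sign change of $e_0$ in which every relator lies in such a block. So we obtain a homomorphism $\theta:\La\to\Xi$ which is a section of $\Xi\to\La$. By Lemma~\ref{lem:sparse}, the identity $P(\ga g)=\theta(\ga)P(g)$ holds if $g$ has frame $f$ and $\ga\in L(f)$. It then also holds for the neighbors $g'$ of $g$ with $\ga g'\in\K$.

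Consequently $\delta(g)=\theta(g)^{-1}P(g)$ depends only on the frame of $g$, and it takes the same value on two neighbors of $f$ which differ by an element of $L(f)$. Any two adjacent model frames belong to a triple $f_1<f_2<f_3$ of frames which are pairwise adjacent with the same color. By Lemma~\ref{lem:witt}, $f_2$ and $f_3$ differ by an element of $L(f_1)$, and $f_1$ and $f_2$ by an element of $L(f_3)$. Hence $\delta\equiv\delta(1)=1$. Again by Lemma~\ref{lem:witt}, every ordinary gate has the form $g^{-1}g'$ for an edge of $\K$, and so $[g^{-1}g']=\theta(g^{-1}g')$. Thus $\theta$ is onto.

\smallskip
{\em Step 2: Deriving all gates from finitely many.} We say that a gate is {\em derived} from a set if it is obtained from it by repeatedly taking inverses and third sides of ordinary triangles. Put $L=L(f_0)$.

Let $(g,g')$ be an edge of $\K$, and let $f$ be the frame of $g$. Choose a finite symmetric set of sparse generators $\ga_j$ of $L(f)$. By Lemma~\ref{lem:cone} there are triangles $\{g,g',g_j\}$ in $\K$ such that $\ga_j$ fixes the frame of $g_j$. For each $\ga\in L(f)$, the triples $\{g,\ga g',\ga g_j\}$ and $\{g,\ga g_j,\ga\ga_jg'\}$ are triangles. They derive $g^{-1}\ga\ga_jg'$ from $g^{-1}\ga g'$, $g'^{-1}g_j$ and $g_j^{-1}\ga_jg'$. Hence all gates in $g^{-1}L(f)g'=Lg^{-1}g'$ are derived from a finite set.

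Now complete the edge to a triangle $\{g,g'',g'\}$. Every gate in $Lg^{-1}g'L$ is the third side of a triangle with one side in $Lg^{-1}g''$ and one in $(Lg'^{-1}g'')^{-1}$. By Lemma~\ref{lem:witt}, the ordinary gates form finitely many such double cosets. So they are all derived from one finite set $\Si_0$.

\smallskip
{\em Step 3.} The group $\La$ is finitely presented on the generators $\Si_0$. By Step 1, its relators follow from finitely many triangles. Add to these the triangles used in deriving their sides and the prescribed gates. Let $\Tr$ be the resulting set, and let $\Si$ consist of $\Si_0$, the sides of $\Tr$, and their inverses. The group presented by $\Si$ and $\Tr$ is generated by $\Si_0$ and satisfies the relators of $\La$. So it equals $\La$.
\end{proof}

A {\em lift} of a triangle is a triple in $\La\times\Ga$ which projects bijectively onto it.

\begin{lem}[Adding labels]\label{lem:label}
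The group $\La\times\Ga$ is presented by $\Si\times\Ga$ and the relations of all lifts of the triangles in $\Tr$. Every gate in $\Si$ is a side of one of these triangles.
\end{lem}
\begin{proof}
Join $\si,\si'\in\Si$ if $\{1,\si,\si'\}$ belongs to $\Tr$. This graph is the link of the vertex of the presentation complex. If it were disconnected, then splitting the vertex would exhibit $\La$ as infinite cyclic or as a nontrivial free product, because no gate is trivial. Since $\La$ has a nontrivial finite center, the link is connected. This proves the second assertion.

In the group defined by the lifted presentation, the elements $[\si,1]$ generate a copy of $\La$. The relations $[\si,\ga][\si^{-1}\si',\ga']=[\si',\ga\ga']$ with $\ga'=1$ show that $\zeta(\ga)=[\si,\ga][\si,1]^{-1}$ is constant on the link. Those with $\ga=1$ show that $\zeta(\ga')$ commutes with all $[\si,1]$. The remaining ones say that $\zeta$ is a homomorphism. So this group is a quotient of $\La\times\Ga$, and evaluation gives the inverse map.
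\end{proof}

\subsection{Special polygons}

Let $W^+<W$ be the index two subgroup of elements $yt$ for which the lengths of $y\in F$ and $t\in T$ have the same parity. It is generated by the elements $w=r_\al r_\be$ with $\al$ left and $\be$ right. For each of these we construct a polygon which ends at $w$.

By Lemma~\ref{lem:witt}, we can extend $f_0$ to a configuration which is a union of frames $f_0,f_1,\dots,f_{10}$, $f_{11}=f_0$, as follows. Consecutive frames share one block, and no other roots are shared. The eleven colors of the shared blocks are distinct and differ from the color of $\al$. Gram entries between roots which lie in no common frame equal $2$, with two exceptions:
\begin{itemize}
\item Consecutive frames are adjacent with weights $\geq4$. We choose all these weights distinct, also for different $w$.
\item The root $\al$ of $f_0$ is orthogonal to all roots of $f_3\cup f_4$, and the root $\be$ of $f_0$ is orthogonal to all roots of $f_7\cup f_8$. (This means that both Gram entries vanish.)
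\end{itemize}
Choose $u_i\in\La$ with $u_if_0=f_i$ and $u_0=1$. Put
$$g_i=u_i\ \ (0\leq i\leq3),\qquad g_i=r_\al u_i\ \ (4\leq i\leq7),\qquad g_i=wu_i\ \ (8\leq i\leq10),\qquad g_{11}=w.$$
Since $r_\al$ fixes $f_4$ and $r_\be$ fixes $f_8$, all $g_i^{-1}g_{i+1}$ are special gates. The {\em special polygon} $C_w$ is the set $\{g_i,wg_i:0\leq i\leq10\}$. Its {\em sides} are the pairs $\{g_i,g_{i+1}\}$ and $\{wg_i,wg_{i+1}\}$.

\begin{lem}[Diagonals]\label{lem:diag}
For $g,g'\in C_w$, one of the following holds.

(i) $g=g'$ or $\{g,g'\}=\{1,w\}$.

(ii) The pair is a side, possibly after exchanging the vertices $1$ and $w$.

(iii) $g^{-1}g'\in W_2\si W_2$ for a plain transverse element $\si$.
\end{lem}
\begin{proof}
Suppose that $g\in\{1,w\}$ and $g'\in\<w\>g_j$ with $j\neq0$. For $j=1,10$ we are in case (ii). Otherwise $g^{-1}g'\in W_2u_j$, and $u_j^{\pm1}$ is plain, with exceptional root $\al$ for $j\leq5$ and $\be$ for $j\geq6$.

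Now let $g\in\<w\>g_i$ and $g'\in\<w\>g_j$ with $1\leq i,j\leq10$, and suppose that they are distinct and do not form a side. Then $g^{-1}g'=u_i^{-1}\eps u_j$ with $\eps\in\<r_\al,r_\be\>$. For roots $\iota$ of $f_i$ and $\kappa$ of $f_j$,
$$\phi_\iota(\eps v_\kappa)=c(\iota,\kappa)+2\sum_\om c(\iota,\om)c(\om,\kappa),$$
where $\om\in\{\al,\be\}$ runs through the letters of $\eps$. The sum is nonnegative. We show that the right hand side is positive, so that $g^{-1}g'$ is plain.

This is clear if $c(\iota,\kappa)>0$. Otherwise $\iota=\kappa$, or they lie on opposite sides of a common frame. A right root lies in only one frame. So $|i-j|\leq1$, and both roots lie in $f_i$ or both in $f_j$. In this case $\eps=w$, except that $\eps=r_\be$ if $\{i,j\}=\{3,4\}$ and $\eps=r_\al$ if $\{i,j\}=\{7,8\}$. Now $\be$ pairs positively with all roots of $f_2,\dots,f_5$, and $\al$ with all roots of $f_1,f_6,\dots,f_{10}$. Hence one term of the sum is at least $4$.
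\end{proof}

Each special side belongs to a triangle whose other two sides are ordinary. Indeed, by Lemma~\ref{lem:witt} we can add to its two frames a third one which shares a block of a new color with each of them, with weight $3$. For each special side we fix one such {\em defining triangle}. We apply Proposition~\ref{prop:pres} so that $\Si$ contains their ordinary sides.

\subsection{Cells}

We identify $\La$ with $\La\times1$. The {\em cells} are the following subsets of $\La\times\Ga$, one from each class under left translation: the lifts of the triangles in $\Tr$, the defining triangles, and the special polygons. From now on, a {\em gate} is an element $g^{-1}g'\in\La\times\Ga$, where $\{g,g'\}$ is a side of a cell, and we say that the cell {\em contains} it. A bar denotes the image under
$$\La\times\Ga\to G_0:=\GL(n,\Z/2).$$
A cell contains at most one pair $\si^{\pm1}$ of each color. In a triangle, $\si$ occurs at a unique side $(g,g\si)$. In $C_w$ this side is unique up to multiplication by $w$.

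\begin{lem}[Overlaps]\label{lem:overlap}
(i) A special gate is contained only in its special polygon and its defining triangle. The latter contains no other special gates apart from the inverse.

(ii) Suppose that the cells $C,C'$ both contain gates $\si,\tau$ of different colors, at the sides $(g,g\si),(g_1,g_1\tau)$ of $C$ and $(g',g'\si),(g'_1,g'_1\tau)$ of $C'$. If $\bar g^{-1}\bar g_1=\bar g'^{-1}\bar g'_1$, then $C=C'$.
\end{lem}
\begin{proof}
Part (i) holds because the weights are distinct. In (ii) we may therefore assume that both cells are triangles. Then $g^{-1}g_1$ and $g'^{-1}g'_1$ belong to $\{1,\si,\tau^{-1},\si\tau^{-1}\}$. These four elements have distinct images in $G_0$. So $g^{-1}g_1=g'^{-1}g'_1$, and the triangles are translates of each other.
\end{proof}

\section{Separating the cells}\label{sec:sep}

We now construct a finitely presented group $Q$ on which $W$ acts, and place the vertices of all cells in it. Occurrences of the same gate will be joined by elements of $K_a$. Apart from these connections, the cells will be far from each other.

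\subsection{Corners and lines}

Let $G$ be the free product of $G_0$ and the free group with basis $s_\al$, $\al\in\Ro$, and $q_C$, where $C$ runs through the cells which are triangles. For $C=C_w$ and $w=r_\al r_\be$ we put
$$q_C=s_\be^{-1}s_\al$$
and call this element a {\em special corner}. The elements of $G_0q_C$ are the {\em points over $C$}, and $\Pt\subset G$ is the set of all points. The {\em corners} of $C$ are the points
$$p_C(g)=\bar g^{-1}q_C\qquad(g\in C).$$
They are pairwise distinct, except that $p_C(wg)=p_C(g)$ for $C=C_w$. The {\em line} of a gate is
$$\ell(\si)=\{p_C(g):(g,g\si)\hbox{ is a side of a cell }C\}.$$
Note that $\ell(\si^{-1})=\bar\si^{-1}\ell(\si)$. The {\em $a$-lines} are the $G_0$-translates of the lines of the gates of color $a$, and the single points which lie on no such translate. They partition $\Pt$. Each $a$-line has at most one point over any cell, and at most one point over a special polygon in total.

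Let $Y_a<G$ be generated by the elements $p^{-1}p'$ with $p,p'$ on a common $a$-line. The lifts of a triangle are parametrized by $\Ga\times\Ga$, and equality of words in $\Ga$ is recursively enumerable. Hence $G$ is recursively presented, and $Y_a$ has a recursively enumerable generating set. By Theorem~\ref{thm:univ}, we can embed each $Y_a$ in a copy $A_a$ of $U$. Let $G_1$ be the group obtained from $G$ by amalgamating $A_a$ along $Y_a$ for all $a$. It is recursively presented, and we embed it in a further copy $A$ of $U$.

It is convenient to allow the color $0$. We put $A_0=K_0=1$ and $B_0=\emptyset$, and the $0$-lines are the single points.

\begin{lem}[Incidence]\label{lem:lines}
The following statements hold in $A$.

(i) For $p\in\Pt$, the set $pA_a\cap\Pt$ is the $a$-line through $p$.

(ii) If $p,p'\in\Pt$ and $a\neq b$, then $pA_a\cap p'A_b\subset\Pt$.

(iii) If $q,q'$ are special corners and $q'\in qA_aA_b$, then $q=q'$.

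(iv) Suppose that $s_\al\mu s_{\al'}^{-1}=s_\om s_{\om'}^{-1}$, where $\al,\al'$ are left roots, $\mu\in A_a$, and $\om\neq\om'$ lie on the same side. Then $(\al,\mu,\al')=(\om,1,\om')$.
\end{lem}
\begin{proof}
By the normal form in $G_1$, we have $A_a\cap G=Y_a$, and $pA_a\cap p'A_b=pY_a\cap p'Y_b$ for $a\neq b$. So we can work in $G$.

Every element of $pY_a$ has the form
\begin{equation}\label{eq:normal}
p_0(p_1^{-1}p_1')\cdots(p_k^{-1}p'_k).
\end{equation}
Here $p_0$ lies on the $a$-line through $p$, the points $p_i\neq p_i'$ lie on a common $a$-line, and $p_i$ lies over a different cell than the point preceding it. Indeed, if the two cells agree, we translate the pair $(p_i,p_i')$ by an element of $G_0$ and cancel.

Call the letters $q_C^{\pm1}$ for triangles $C$, and $s_\be^{\pm1}$ for right roots $\be$, {\em heads}. A factor $p_i^{-1}p_i'=q_C^{-1}\bar gq_{C'}$ is reduced, because $C\neq C'$ and they are not both special. Between consecutive factors, and after $p_0$, only a pair $s_\al s_\al^{-1}$ with a left root $\al$ can cancel. Hence the reduced form of (\ref{eq:normal}) has exactly $2k+1$ heads. This proves (i).

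If $k\geq1$, the reduced form determines the data $C,\bar g,C'$ of the last factor. This is clear for $\bar g$ and $C'$, and for $C$ if it is a triangle. If $C$ is special, then $C'$ is a defining triangle, and it determines $C$ by Lemma~\ref{lem:overlap}(i). An element of $pY_a\cap p'Y_b$ with $k\geq1$ would thus give two distinct cells with common gates of colors $a$ and $b$, in the same relative position modulo $2$. This contradicts Lemma~\ref{lem:overlap}(ii), and proves (ii).

In (iii), the $a$-line through $q$ meets the $b$-line through $q'$, by (i) and (ii). A line through a special corner lies over its polygon and possibly one defining triangle of it. So the two polygons agree.

In (iv), let $\be$ be a right root. If $\om,\om'$ are right roots, then $s_\om^{-1}s_\al\mu=s_{\om'}^{-1}s_{\al'}$ contradicts (iii). Otherwise, $s_\be^{-1}s_\al\mu=s_\be^{-1}s_\om s_{\om'}^{-1}s_{\al'}$ is an element of $G$ with a single head. So it is a point, which forces $\om'=\al'$. Then (iii) gives $\om=\al$ and $\mu=1$.
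\end{proof}

\subsection{A small cancellation quotient}

In the free product $A*\<x\mid x^2\>$ we put $x_\al=s_\al^{-1}xs_\al$. The assignment $r_\al\mapsto x_\al$ defines homomorphisms $\chi$ on $F$ and $\psi$ on $T$. They define a right action of $W$ on this free product, and on every group to which it maps:
\begin{equation}\label{eq:action}
p\cdot(yt)=\psi(t)^{-1}p\,\chi(y)\qquad(y\in F,\ t\in T).
\end{equation}
The element $w=r_\al r_\be$ fixes the special corner $s_\be^{-1}s_\al$. We denote the subgroups of elements of even length by $F^+$, $T^+$ and $K_a^+$.

\begin{prop}[Separation]\label{prop:sep}
For every $R$ there is a finitely presented quotient $Q$ of $A*\<x\>$ with the following properties.

(i) The group $A$ embeds in $Q$, and the parity of the number of letters $x$ is well defined on $Q$. The maps $\chi$ and $\psi$ are onto, and $A_a\subset\chi(K_a^+)$.

(ii) Let $p,p'$ be corners and $a,b$ colors. If $a\neq0$, assume that $p$ lies on the line of a gate of color $a$, and likewise for $b$ and $p'$. Suppose that $p\cdot h=p'$ in $Q$, where $h\in K_aW_RK_b$. Then $h=k\eps k'$ with $k\in K_a$ and $k'\in K_b$, such that
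$$p\cdot k=p'\cdot k'^{-1}$$
is a corner which lies on the $a$-line through $p$ and on the $b$-line through $p'$. Moreover, either $\eps=1$, or $\eps=w$ and this corner is the special corner of $C_w$.
\end{prop}
\begin{proof}
{\em The relators.} Fix finite generating sets of $A$ and the $A_a$, and a large even number $N>100R$. All relators have the form
$$\mu\,x_{\om_1}\cdots x_{\om_N},\qquad\om_i\neq\om_{i+1}.$$
For each generator $\mu$ of $A_a$ we take one relator {\em of type $a$}, with all $\om_i\in B_a$. For each generator $\mu$ of $A$ we take two relators. In the first, the $\om_i$ are right roots. In the second, they belong to a set of three left roots of different colors.

As a cyclic word in the free product, a relator consists of $N$ letters $x$, separated by the letters $s_{\om_i}s_{\om_{i+1}}^{-1}$ and one {\em marked} letter $s_{\om_N}\mu s_{\om_1}^{-1}$. We choose $\om_1$ so that the marked letter is nontrivial. We also arrange that no word of length $\geq N/1000$ occurs twice in the sequences $(\om_i)$ and their reverses; random sequences have this property for large $N$. An unmarked letter determines its two indices. Hence the relators satisfy $C'(\frac1{100})$, and (i) follows.

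\smallskip
{\em Lifting the equation.} Write $h=kyk't$ with $k\in K_a$, $k'\in K_b$, and $y\in F$, $t\in T$ of length at most $R$. We may assume that $y$ has no prefix in $K_a$ and no suffix in $K_b$, and that $k'=1$ if $y=1$ and $a=b$.

Let $J_a<A*\<x\>$ be generated by $A_a$ and the $x_\al$ with $\al\in B_a$. Choose $j\in J_a$ and $j'\in J_b$ which represent $\chi(k)$ and $\chi(k')$ in $Q$, with as few generators $x_\al$ as possible; if $k'=1$ we take $j'=1$. Then
$$u:=j\,\chi(y)\,j'=\mu_0x_{\al_1}\mu_1\cdots x_{\al_l}\mu_l,\qquad\mu_i\in A_aA_b,$$
and $\mu_i\neq1$ whenever $\al_i=\al_{i+1}$. By Lemma~\ref{lem:lines}(iii), the letters $s_{\al_i}\mu_is_{\al_{i+1}}^{-1}$ are nontrivial. So the normal form of $u$ has $l$ letters $x$. We claim that the equation
\begin{equation}\label{eq:lift}
\psi(t)=p\,u\,p'^{-1},
\end{equation}
which holds in $Q$, already holds in $A*\<x\>$.

Otherwise, we apply Theorem~\ref{thm:green} to $\psi(t)^{-1}pup'^{-1}$. It shows that a segment of $u$ with at least $0.95N$ letters $x$ is a subword of a cyclic relator or its inverse. Either at least $0.6N$ of these letters belong to one of $j,j'$, or at least $0.3N$ belong to each. Lemma~\ref{lem:lines}(iv) applies to every unmarked letter of the relator which is matched inside $j$ or $j'$. Thus, if many of the letters lie in $j$, then the relator has type $a$. Moreover, apart possibly from the two ends, the matched part of $j$ spells a subword of the relator in the generators of $J_a$.

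In the first case we can therefore shorten $j$ or $j'$, a contradiction. In the second case $a=b$, and so $y\neq1$. The first letter of $y$ contributes some $x_\al$ with $\al\notin B_a$. One of the two letters next to it is matched with an unmarked letter. Then Lemma~\ref{lem:lines}(iv) gives $\al\in B_a$, again a contradiction. This proves the claim.

\smallskip
{\em Solving the equation.} We compare normal forms in (\ref{eq:lift}). The length of $t$ equals $l$. If $l\geq2$, then $s_\be s_{\be'}^{-1}=s_{\al_1}\mu_1s_{\al_2}^{-1}$ for distinct right roots $\be,\be'$, which contradicts Lemma~\ref{lem:lines}(iii).

If $l=0$, then $y=t=1$, $j\in A_a$, $j'\in A_b$ and $pj=p'j'^{-1}$. By Lemma~\ref{lem:lines}(i) and (ii), this element is a point on both lines. All points on these lines are corners. So (ii) holds with $\eps=1$.

If $l=1$, write $t=r_\be$ and $\al=\al_1$. Then
$$p\mu_0=s_\be^{-1}s_\al=p'\mu_1^{-1}.$$
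This is the special corner of $C_w$ for $w=r_\al r_\be$. Suppose that $x_\al$ comes from $j$. Then $\al\in B_a$ and $\mu_0\in A_a$, so $C_w$ has a side of color $a$ by Lemma~\ref{lem:lines}(i). But we chose the colors of $C_w$ different from the color of $\al$. For the same reason $x_\al$ does not come from $j'$. Hence $y=r_\al$, $j=\mu_0$ and $j'=\mu_1$, and (ii) holds with $\eps=w$.
\end{proof}

\section{The thin subgroup}\label{sec:thin}

We now put the pieces together. In section~\ref{sec:def} we define a subgroup $\Theta<\La\times\Ga$. In section~\ref{sec:finite} we show that its inclusion is a profinite equivalence, and in section~\ref{sec:faithful} that it projects injectively to $\La$.

\subsection{Definition of the subgroup}\label{sec:def}

\begin{dfn}[Bridge]
A {\em bridge} of a cell $C$ is a triple $(p_C(g),g^{-1}g',p_C(g'))$, where either $\{g,g'\}$ is a side, or $C$ is special and $g,g'$ fall under neither case (i) nor case (ii) of Lemma~\ref{lem:diag}. Its {\em color} is the color of the side in the first case, and $0$ in the second.
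\end{dfn}

The $\La$-components of the bridges form a finite set. Each of them is a gate, or lies in $W_2\si W_2$ for a plain element $\si$. Let $S$ be the finite set of these gates and plain elements, and let $R_0$ be given by Proposition~\ref{prop:nest}. We apply Proposition~\ref{prop:sep} with $R=R_0+6$ and obtain the group $Q$.

The even subgroup $Q^+<Q$ is generated by $A$ and $xAx$. So it has no finite quotients, and in particular it is perfect. Its universal central extension $\tilde Q^+$ is finitely presented, has no finite quotients, and $H_2(\tilde Q^+,\Z)=0$, see \cite[\S2.2]{Br1}. Conjugation by $x$ lifts uniquely to $\tilde Q^+$, and we put
$$\tilde Q=\tilde Q^+\rtimes\<x\>.$$
Since $A$ is acyclic, its inclusion into $Q^+$ lifts to $\tilde Q^+$. We thus obtain a homomorphism $A*\<x\>\to\tilde Q$, maps $\tilde\chi$ and $\tilde\psi$ into $\tilde Q$, and the action (\ref{eq:action}) of $W$ on $\tilde Q$. Modulo the center of $\tilde Q^+$, we have
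\begin{equation}\label{eq:onto}
\tilde\chi(F^+)=\tilde\psi(T^+)=\tilde Q^+\qquad\hbox{and}\qquad A_a\subset\tilde\chi(K_a^+).
\end{equation}
Taking commutator subgroups, we see that (\ref{eq:onto}) holds exactly.

Let $D<W^+$ be the stabilizer of $1\in\tilde Q$. Its intersection with $F^+\times T^+$ has index two and is a fibre product over $\tilde Q^+$. By Lemma~\ref{lem:fibre}, $D$ is finitely generated and $D<W^+$ is a profinite equivalence.

\begin{dfn}
The group $\Theta<\La\times\Ga$ is generated by $D$ and the elements $h\si h'^{-1}$, where $(p,\si,p')$ is the bridge of a side and $h,h'\in W^+$ satisfy $1\cdot h=p$ and $1\cdot h'=p'$ in $\tilde Q$.
\end{dfn}

For a given bridge, $h$ and $h'$ exist and are unique up to left multiplication by $D$. Suppose that $(p_1,\si,p_1')$ is another bridge with the same gate, of color $a$. Then $p^{-1}p_1=p'^{-1}p_1'\in Y_a$. By (\ref{eq:onto}) there is $k\in K_a^+$ with
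\begin{equation}\label{eq:slide}
\tilde\chi(k)\in A_a,\qquad p_1=p\cdot k,\qquad p_1'=p'\cdot k .
\end{equation}
Since $k$ commutes with $\si$, we have $(hk)\si(h'k)^{-1}=h\si h'^{-1}$. So the double coset $D_\si=Dh\si h'^{-1}D$ depends only on $\si$.

\begin{lem}
The group $\Theta$ is finitely generated.
\end{lem}
\begin{proof}
If $\si,\tau$ are consecutive sides of a triangle, then $D_{\si\tau}\subset D_\si D_\tau$. Every gate in $\Si$ is a side of a triangle in $\Tr$, and all lifts of this triangle are cells. By induction on word length in $\Ga$, the group $\Theta$ is therefore generated by $D$ and the $D_\si$ for which $\si$ is special, or has as its $\Ga$-component the identity or an element of a fixed finite symmetric generating set.
\end{proof}

\subsection{Finite quotients}\label{sec:finite}

\begin{prop}\label{prop:profinite}
The inclusion $\Theta<\La\times\Ga$ is a profinite equivalence.
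\end{prop}
\begin{proof}
In a finite quotient of $\La\times\Ga$, the image of $D$ equals that of $W^+$. So the image of $\Theta$ contains the images of all gates, and these generate. Hence $\Theta$ is dense.

Let $\rho$ be a homomorphism from $\Theta$ to a finite group, and extend $\rho|_D$ to a homomorphism $\rho_W$ on $W^+$. For the bridge $(p,\si,p')$ of a side we put
$$\rho'(\si)=\rho_W(h)^{-1}\,\rho(h\si h'^{-1})\,\rho_W(h').$$
This does not depend on the choice of $h$ and $h'$. We check that it does not depend on the bridge either.

Replacing $(h,h')$ by $(hk,h'k)$ with $k\in K_a^+$ conjugates the expression by $\rho_W(k)$. If $k$ lies in $N_a=K_a^+\cap\ker\tilde\chi$, then the bridge does not change. So $\rho'(\si)$ commutes with $\rho_W(N_a)$. If $k$ is as in (\ref{eq:slide}), then $\rho_W(k)\in\rho_W(N_a)$, because $A_a$ has no finite quotients. Hence $\rho'(\si)$ is well defined.

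Going around a triangle, the defining expressions telescope. So $\rho'$ respects the relations of all cells which are triangles, and $\rho'(\si^{-1})=\rho'(\si)^{-1}$. By Lemma~\ref{lem:label}, its values on $\Si\times\Ga$ extend to a homomorphism on $\La\times\Ga$. The defining triangles show that this homomorphism also has the prescribed values on the special gates. We keep the notation $\rho'$ for it.

Now go along the sides $g_0,\dots,g_{11}$ of $C_w$. We start and end at the special corner $1\cdot h$, which is fixed by $w$. Hence $hwh^{-1}\in D$, and
$$\rho'(w)=\rho_W(h)^{-1}\rho(hwh^{-1})\rho_W(h)=\rho_W(w).$$
Since the elements $w$ generate $W^+$, we get $\rho'=\rho_W$ on $W^+$. It follows that $\rho'$ agrees with $\rho$ on all generators of $\Theta$.
\end{proof}

\subsection{Faithfulness}\label{sec:faithful}

\begin{prop}\label{prop:faithful}
If an element of $\Theta$ has its $\La$-component in $W$, then its $\Ga$-component is trivial and it fixes $1\in Q$.
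\end{prop}
\begin{proof}
We work with the action of $W$ on $Q$. A {\em path} is an expression
$$h_0\si_1h_1\cdots\si_dh_d\qquad(h_j\in W),$$
together with bridges $(p_j,\si_j,p_j')$, such that
$$1\cdot h_0=p_1,\qquad p_j'\cdot h_j=p_{j+1},\qquad p'_d\cdot h_d=1 .$$
For $d=0$ we require that $1\cdot h_0=1$. Paths can be concatenated and reversed, and the generators of $\Theta$ are represented by paths. So every element of $\Theta$ is represented by a path. We choose one with minimal $d$, and must show that $d=0$ if the $\La$-component lies in $W$.

Let $0<j<d$, and let $a,b$ be the colors of the bridges $\si_j,\si_{j+1}$. We claim that
\begin{equation}\label{eq:far}
h_j\notin K_aW_RK_b .
\end{equation}
Suppose not. By Proposition~\ref{prop:sep}(ii), $h_j=k\eps k'$, where $p''=p_j'\cdot k=p_{j+1}\cdot k'^{-1}$ is a corner of some cell $C$.

The triple $(p_j\cdot k,\si_j,p'')$ is a bridge of $C$. Indeed, if $a=0$, then $k=1$, and the corner $p_j'=p''$ determines its cell. If $a\neq0$, then $p''\in\ell(\si_j^{-1})$. So $C$ has a bridge with gate $\si_j$ which ends at $p''$, and it starts at $\bar\si_jp''=p_j\cdot k$. In the same way, $(p'',\si_{j+1},p'_{j+1}\cdot k'^{-1})$ is a bridge of $C$.

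Since $k$ commutes with $\si_j$ and $k'$ with $\si_{j+1}$, we can absorb them into $h_{j-1}$ and $h_{j+1}$. We may thus assume that $h_j=\eps$, $\si_j=g_1^{-1}g_2$ and $\si_{j+1}=g_3^{-1}g_4$, with $g_i\in C$ and $p_C(g_2)=p_C(g_3)=p''$. If $C=C_w$, we may replace $(g_3,g_4)$ by $(wg_3,wg_4)$. So we can arrange that $g_3=g_2\eps$; note that $g_2\in\{1,w\}$ if $\eps=w$. Then
$$\si_j\,\eps\,\si_{j+1}=g_1^{-1}g_4 .$$
This element leads from $p_C(g_1)$ to $p_C(g_4)$. By the definition of bridges, it can be traversed with at most one bridge, and possibly the element $w$ at the special corner. This contradicts the minimality of $d$ and proves (\ref{eq:far}).

Now project the path to $\La$. Write each bridge of color $0$ as $\eps\si\eps'$, with $\si\in S$ plain and $\eps,\eps'\in W_2$, and absorb $\eps,\eps'$ into the neighboring $h_j$. For plain $\si$ we have $K(\si)\subset W_1$. Since $R=R_0+6$, condition (\ref{eq:far}) yields the hypothesis of Proposition~\ref{prop:nest}. So the $\La$-component does not lie in $W$ if $d\geq1$.
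\end{proof}

\subsection{Proof of the Realization Theorem}

By Proposition~\ref{prop:faithful}, $\Theta$ projects injectively to $\La$. The intersection of its image with $W$ fixes $1\in Q$. Since $W$ acts transitively on the infinite set $Q$, the image has infinite index in $\La$.

Let $\De<\SL(n,\Z)$ be the image of the index two subgroup $\Theta\cap(\SL(n,\Z)\times\Ga)$. This subgroup is the graph of a homomorphism $\pi:\De\to\Ga$. By Proposition~\ref{prop:profinite}, its inclusion into $\SL(n,\Z)\times\Ga$ is a profinite equivalence. In particular, $\De$ is dense in $\SL(n,\Z)$. The integral points of its Zariski closure are closed in the congruence topology, and so they are all of $\SL(n,\Z)$. Hence $\De$ is Zariski dense. \qed

\subsection{Rigidity and subgroup growth}

Rigid groups which are not superrigid were first constructed in \cite{BLMM}. We need a recursively presented one, and give a short example.

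\begin{lem}\label{lem:example}
There is a finitely generated recursively presented group which is rigid but not superrigid.
\end{lem}
\begin{proof}
Let $H=\SL(3,\Z)$, and let $b\in H$ fix $e_3$ and act on $\Z^2=\<e_1,e_2\>$ by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Put
$$M=\Z[H]\otimes_{\Z[\<b\>]}\Z^2,\qquad\Ga=M\rtimes H .$$
This group is generated by $H$ and $\Z^2$. Its defining relations are those of $H$, the action of $b$ on $\Z^2$, and the commutation of all conjugates of $\Z^2$. So it is recursively presented.

Let $\rho$ be an irreducible representation of dimension $d$. By Clifford's theorem, $\rho|_M$ is a sum of at most $d$ characters, which are permuted by $H$. They are fixed by the intersection $H_d$ of all subgroups of index at most $d$, a normal subgroup of finite index. So $\rho$ factors through $M_d\rtimes H$, where $M_d$ is the group of $H_d$-coinvariants of $M$. Choose $k>0$ with $b^k\in H_d$. Then $M_d$ is generated by finitely many quotients of the finite group $\Z^2/(b^k-1)\Z^2$, and is therefore finite. Thus $M_d\rtimes H$ contains the rigid group $H$ with finite index, and is itself rigid. Hence $\Ga$ is rigid.

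For every $k\geq1$, the map $\Z^2\to\Sym^k(\Z^3)$, $v\mapsto v\,e_3^{k-1}$, is $b$-equivariant. It extends to an $H$-equivariant map on $M$, whose image spans the irreducible module $\Sym^k(\C^3)$. We obtain an affine action of $\Ga$ on $\Sym^k(\C^3)$ whose Zariski closure contains all translations. The dimensions of these spaces are unbounded, so $\Ga$ is not superrigid.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
Apply Theorem~\ref{thm:main} to the group $\Ga$ of Lemma~\ref{lem:example}. The irreducible representations of $\SL(n,\Z)\times\Ga$ are tensor products of irreducible representations of the factors. So this product is rigid. It is not superrigid, because it surjects onto $\Ga$. By Theorem~\ref{thm:groth}, the linear group $\De$ is also rigid and not superrigid.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
The profinite completion of $\SL(n,\Z)$ is $\SL(n,\widehat\Z)$ by \cite{BMS}. This gives the first assertion. By Goursat's lemma, a subgroup of index at most $m$ in a direct product is determined by two subgroups of index at most $m$ in each factor, and an isomorphism between two groups of order at most $m$. Hence
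$$s_m(\Ga)\leq s_m(\De)\leq s_m(\SL(n,\Z))^2\,s_m(\Ga)^2\,m^{\log_2m}.$$
The second assertion follows, since $s_m(\SL(n,\Z))\leq m^{O(\log m/\log\log m)}$ by \cite{Lu}.
\end{proof}

\end{document}
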